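\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{definition}{Definition}
\newtheorem*{naive}{Na\"ive algorithm}
\newtheorem*{refined}{Refined algorithm}
\newtheorem*{splitting}{Splitting algorithm}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\smd}{\mathsf{smd}}
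\DeclareMathOperator{\wide}{\mathsf{wide}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\NY}{\mathsf{NY}}
\newcommand{\RY}{\mathsf{RY}}
\newcommand{\Db}{\sD^b}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}

\begin{document}

\title{Averaging t-structures: termination and oriented cycles}
\author{Claude}
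\date{Autonomous unpublished manuscript}

\begin{abstract}
Broomhead, Pauksztello and Ploog showed that finitely many t-structures can be averaged if a certain truncation algorithm terminates. In tame domestic type they proved the converse and found a combinatorial criterion. We prove the converse in every Krull--Schmidt triangulated category. For all piecewise hereditary categories over any field, and for weighted projective curves of any genus, we show that averaging is possible exactly when certain finite quivers have no oriented cycles. These quivers can be computed if the aisles are finitely generated. For algebras of global dimension two, the averaging problem is undecidable.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

\noindent
A t-structure $(\sX,\sY)$ on a triangulated category $\sT$, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, cuts each object into a part in the aisle $\sX$ and a part in the co-aisle $\sY$. The aisle alone determines the t-structure \cite{KV}. To merge finitely many t-structures $(\sX_i,\sY_i)_{i\in I}$, for instance those in an orbit of a finite group, one can therefore form the closure $\sX^I$ of their aisles under extensions and summands. This need not be an aisle. When it is, Broomhead, Pauksztello and Ploog \cite{BPP} say that the t-structures can be \emph{averaged}.

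Their `refined truncation algorithm' truncates an object with respect to the given t-structures in cyclic order, discarding superfluous summands on the way. If $\sT$ is Krull--Schmidt and the algorithm always terminates, then $\sX^I$ is an aisle \cite[Theorem~B]{BPP}. For piecewise hereditary categories of tame domestic type over an algebraically closed field they prove the converse, and they show that both conditions are equivalent to a criterion on the non-regular Auslander--Reiten components \cite[Theorem~C]{BPP}. They expect an extension to all piecewise hereditary categories. This leaves two questions:
\begin{itemize}
\item In which categories is termination necessary for averaging?
\item What is the combinatorial criterion in tubular and wild type, and how far can such a criterion reach?
\end{itemize}

The first question needs no hypothesis beyond the one used to define the algorithm.

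\begin{introtheorem}\label{thm:A}
Let $(\sX_i,\sY_i)_{i\in I}$ be finitely many t-structures on a Krull--Schmidt triangulated category. Then $\sX^I$ is an aisle if and only if the refined truncation algorithm terminates for every object.
\end{introtheorem}

Theorem~\ref{thm:termination} proves this one object at a time and identifies the step at which the algorithm stops. It also gives a stopping rule that works whenever idempotents split. The main tool is the ghost lemma.

The criterion of \cite{BPP} is false in wild type; see Example~\ref{ex:wild}. To replace it, write $\sT=\Db(\sH)$, where $\sH$ is a hereditary category of modules or sheaves. From the parts of the given aisles in degrees $n$ and $n+1$ we build a wide subcategory $\sW_n\subseteq\sH$. In the degrees that matter, it is a length category with a finite Ext-quiver $Q_n$. The following result is stated in full as Theorem~\ref{thm:criterion}.

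\begin{introtheorem}\label{thm:B}
Let $\sT$ be a piecewise hereditary triangulated category over any field, or the bounded derived category of a weighted projective curve of any genus. For finitely many t-structures $(\sX_i,\sY_i)_{i\in I}$ on $\sT$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sX^I$ is an aisle;
\item[(b)] the refined truncation algorithm terminates for every object;
\item[(c)] none of the finite quivers $Q_n$ has an oriented cycle.
\end{enumerate}
\end{introtheorem}

The t-structures here are arbitrary. If their aisles are finitely generated, then (c) can be decided by a finite computation with kernels and cokernels (Proposition~\ref{prop:splitting}). In tubular type, (c) can be put in a form close to the domestic criterion of \cite{BPP} (Corollary~\ref{cor:tame}). In global dimension two, no effective criterion exists.

\begin{introtheorem}\label{thm:C}
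Let $\kk$ be a field. From a finite presentation of a group $G$ one can construct a finite-dimensional $\kk$-algebra $\Lambda$ of global dimension at most two, and two bounded t-structures on $\Db(\modu\Lambda)$ with finitely generated aisles, which can be averaged if and only if $G$ is finite. Hence no algorithm decides whether two such t-structures can be averaged.
\end{introtheorem}

Besides \cite{BPP}, the closest earlier work is the following. Bondal \cite{Bo2} gives sufficient `consistency' conditions for unions and intersections of t-structures to exist. Stanley and van Roosmalen \cite{SvR} describe preaisles over a hereditary category degree by degree, and determine which are aisles for categories with enough injectives and for unweighted curves. We use their point of view, together with a construction of Ingalls and Thomas \cite{IT} in the form given by Sakai \cite{Sa}. We also need a dichotomy for wide subcategories on weighted curves, due to Elagin \cite{El} over algebraically closed fields. The algebra in Theorem~\ref{thm:C} is a variant of one constructed by Neeman, Ranicki and Schofield \cite{NRS}.

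\section{Preliminaries}

\noindent
Let $\sT$ be a triangulated category with suspension $\Sigma$. Subcategories are full and closed under isomorphisms. We write $\sC*\sC'$ for the class of objects $t$ admitting a triangle $c\to t\to c'\to\Sigma c$ with $c\in\sC$ and $c'\in\sC'$. The closure of $\sC$ under summands is $\smd(\sC)$, and $\sC^\perp=\{t\mid\Hom(\sC,t)=0\}$.

\begin{definition}
A \emph{preaisle} is an additive subcategory $\sX$ closed under $\Sigma$, extensions and summands. It is an \emph{aisle} if $\sT=\sX*\sY$ for $\sY=\sX^\perp$. In this case $(\sX,\sY)$ is a \emph{t-structure} with \emph{co-aisle} $\sY$.
\end{definition}

For a t-structure, the triangle $t_\sX\to t\to t_\sY\to\Sigma t_\sX$ is unique, and $\Hom(x,t_\sX)\cong\Hom(x,t)$ for $x\in\sX$. In particular, each non-zero summand of $t_\sX$ has a non-zero morphism to $t$. In a Krull--Schmidt category, a preaisle $\sX$ is an aisle as soon as every object has a right $\sX$-approximation; see \cite{KV} or \cite[Section~2]{SvR}.

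\begin{setup}
Fix t-structures $(\sX_i,\sY_i)$ for $i\in I=\{0,\dots,d-1\}$, and read their indices modulo $d$. Put
\[
 \sZ_n=\smd(\sX_0*\sX_1*\cdots*\sX_n),\qquad
 \sX^I=\bigcup_{n\geq0}\sZ_n,\qquad
 \sY^I=\bigcap_{i\in I}\sY_i .
\]
Then $\sX^I$ is the smallest preaisle containing all $\sX_i$, and $\sY^I=(\sX^I)^\perp$. An \emph{$I$-truncation} of $t$ is a triangle $x\to t\to y\to\Sigma x$ with $x\in\sX^I$ and $y\in\sY^I$. Thus $\sX^I$ is an aisle if and only if every object has an $I$-truncation.
\end{setup}

A morphism $g$ is a \emph{$\sC$-ghost} if $\Hom(c,g)=0$ for all $c\in\sC$. Part (iii) below is the ghost lemma, which goes back to Kelly \cite{Kel}.

\begin{lemma}\label{lem:ghost}
\begin{enumerate}
\item[(i)] If $f$ and $g$ have cocones in $\sC$ and $\sC'$, then $gf$ has cocone in $\sC*\sC'$.
\item[(ii)] The cocone of $f\colon t\to y$ is a summand of the cocone of $(f,0)\colon t\to y\oplus w$.
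\item[(iii)] If each $g_j$ is a $\sC_j$-ghost, then $g_n\cdots g_0$ is a $\smd(\sC_0*\cdots*\sC_n)$-ghost.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the octahedral axiom. In (ii), the complement is $\Sigma^{-1}w$. For (iii), take a triangle $c_0\to c\to c'\to\Sigma c_0$ with $c_0\in\sC_0$ and $c'\in\sC_1*\cdots*\sC_n$. For any $h$ starting at $c$, the composite $g_0h$ vanishes on $c_0$ and so factors through $c'$. Now use induction.
\end{proof}

\section{Termination of the refined algorithm and Theorem~\ref{thm:A}}

\noindent
We recall the two algorithms of \cite{BPP} for a fixed object $t$.

\begin{naive}
Put $\NY_{-1}=t$ and $\NY_n=(\NY_{n-1})_{\sY_n}$. Let $\nu_n\colon t\to\NY_n$ be the composite of the truncation morphisms.
\end{naive}

\begin{refined}
Let $\sT$ be Krull--Schmidt. Start with $\RY_{-1}=t$ and $\alpha_{-1}=1_t$. Given $\alpha_{n-1}\colon t\to\RY_{n-1}$, write its composite with the next truncation morphism as
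\[
 (\alpha_n,0)\colon t\longrightarrow(\RY_{n-1})_{\sY_n}=\RY_n\oplus w_n ,
\]
where $p\alpha_n\neq0$ for every split epimorphism $p$ from $\RY_n$ onto a non-zero object. The algorithm \emph{terminates} if $\RY_n$ is eventually constant. Since $\RY_n\in\sY_n$, this is equivalent to $\RY_n\in\sY^I$ for some $n$.
\end{refined}

The second part of the next theorem implies Theorem~\ref{thm:A}. It also shows that termination does not depend on the order chosen on $I$.

\begin{theorem}\label{thm:termination}
Assume that idempotents split in $\sT$, and let $t\in\sT$.
\begin{enumerate}
\item The object $t$ has an $I$-truncation if and only if $\nu_n$ factors through $\nu_{n+d}$ for some $n\geq0$.
\item Let $\sT$ be Krull--Schmidt and $n\geq0$. Then $\RY_n\in\sY^I$ if and only if $t$ has an $I$-truncation $x\to t\to y\to\Sigma x$ with $x\in\sZ_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
A morphism into an object of $\sY_j$ is an $\sX_j$-ghost. By Lemma~\ref{lem:ghost}, both $\nu_n$ and $\alpha_n$ are therefore $\sZ_n$-ghosts with cocone in $\sZ_n$. Suppose that $x\to t\xrightarrow{\beta}y\to\Sigma x$ is an $I$-truncation. It follows that
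\begin{equation}\label{eq:factor}
\begin{gathered}
 \beta\text{ factors through every $\nu_n$ and every $\alpha_n$, and}\\
 \text{if $x\in\sZ_n$, then $\nu_n$ and $\alpha_n$ factor through $\beta$.}
\end{gathered}
\end{equation}

(1) Necessity follows from \eqref{eq:factor}. Conversely, suppose that $\nu_n=\rho\nu_{n+d}$, and let $e$ be the composite $\NY_n\to\NY_{n+d}\xrightarrow{\rho}\NY_n$. For every $i$, it factors through an object of $\sY_i$, so it is an $\sX_i$-ghost. As $(1-e)\nu_n=0$, the morphism $1-e$ factors through the cone of $\nu_n$, which lies in $\Sigma\sZ_n\subseteq\sZ_n$. The ghost lemma gives $e^{n+1}(1-e)=0$. Hence $e^{n+1}$ is idempotent.

Let $y$ be its image. The identity of $y$ is an $\sX_i$-ghost for all $i$, so $y\in\sY^I$. Since $e^{n+1}\nu_n=\nu_n$, we can write $\nu_n=(\beta,0)\colon t\to y\oplus w$. The cocone of $\beta$ lies in $\sZ_n$ by Lemma~\ref{lem:ghost}(ii).

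(2) If $\RY_n\in\sY^I$, then the triangle on $\alpha_n$ is an $I$-truncation of the required kind. Conversely, \eqref{eq:factor} gives $\alpha_n=\varphi\beta$ and $\beta=\psi\alpha_n$. Then $g=1-\varphi\psi$ satisfies $g\alpha_n=0$. Decompose $\RY_n$ into indecomposables. If some matrix entry of $g$ were invertible, then its row would be a split epimorphism killing $\alpha_n$, which is excluded. So $g$ lies in the radical and $\varphi\psi$ is invertible. Thus $\RY_n$ is a summand of $y\in\sY^I$.
\end{proof}

\section{Piecewise hereditary categories and their wide subcategories}

\noindent
Let $\kk$ be any field. The \emph{piecewise hereditary} triangulated categories are the bounded derived categories of Hom- and Ext-finite hereditary abelian $\kk$-categories with a tilting object. They are finite products of connected ones, and t-structures decompose accordingly, so it is enough to treat the connected case. By Happel \cite{Ha} and Happel--Reiten \cite{HR}, the hereditary category can then be chosen as in the following setup, with $\IX$ of genus zero.

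\begin{setup}\label{setup:H}
Until the end of Section~\ref{sec:checking}, let $\sT=\Db(\sH)$, where $\sH$ is either
\begin{itemize}
\item $\modu\Lambda$ for a finite-dimensional hereditary $\kk$-algebra $\Lambda$, or
\item $\coh\IX$ for a weighted, possibly noncommutative, regular projective curve $\IX$ over $\kk$ of any genus, in the sense of \cite[Section~2]{AK}.
\end{itemize}
Let $\sH_0\subseteq\sH$ consist of the objects of finite length, which we call \emph{torsion}. In the first case $\sH_0=\sH$.
\end{setup}

The category $\sH$ is noetherian and hereditary, and $\sT$ is Krull--Schmidt. Every $t\in\sT$ is isomorphic to $\bigoplus_n\Sigma^nH_n(t)$. A morphism $f$ in $\sH$ has cone $\coker f\oplus\Sigma\ker f$.

\subsection{Wide subcategories of finite length}

An additive subcategory $\sW\subseteq\sH$ is \emph{wide} if it is closed under kernels, cokernels and extensions. The wide closure of $\sC$ is denoted by $\wide\sC$. Let $\sD(\sW)\subseteq\sT$ be the thick subcategory of objects with homology in $\sW$. We call $\sW$ \emph{right admissible} if $\sD(\sW)$ is an aisle.

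We call $\sW$ a \emph{length category} if all its objects have finite length in $\sW$; they need not be torsion. Its \emph{Ext-quiver} has the isomorphism classes of simple objects of $\sW$ as vertices, and an arrow $S\to S'$ when $\Ext^1(S,S')\neq0$. Loops count as oriented cycles.

\begin{lemma}\label{lem:length}
Let $\sW$ be wide and a length category, with Ext-quiver $Q$.
\begin{enumerate}
\item[(i)] Every path in $Q$ lists the composition factors of a uniserial object of $\sW$.
\item[(ii)] If every object of $\sW$ embeds into a power of one object $G\in\sW$, then $Q$ is finite and acyclic. This applies if $\sW$ has finitely many indecomposables.
\item[(iii)] If $Q$ is finite and acyclic, then $\sD(\sW)$ is both an aisle and a co-aisle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U$ be uniserial with socle $S$. By heredity, a non-zero class in $\Ext^1(S,S')$ lifts to $\Ext^1(U,S')$. The resulting extension has socle $S'$, so it is uniserial.

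(ii) All simple objects embed into $G$, and the length of $G$ bounds the lengths of uniserial objects. Now use (i).

(iii) Suitably ordered, the simple objects form an exceptional sequence generating $\sD(\sW)$. Such a subcategory is admissible by \cite[Section~3]{Bo1}; the argument is the same when the endomorphism rings are skew fields.
\end{proof}

\subsection{Wide subcategories on a curve}

In this subsection $\sH=\coh\IX$. A \emph{bundle} is an object without simple subobjects. We use the following standard facts; see \cite{LR} and \cite[Section~2]{AK}.
\begin{enumerate}
\item[(C1)] There is an autoequivalence $\tau$ of $\sH$ with $\Ext^1(M,N)^*\cong\Hom(N,\tau M)$ naturally.
\item[(C2)] There is an additive rank function $\rk\colon\sH\to\IZ_{\geq0}$ vanishing exactly on $\sH_0$.
\item[(C3)] $\sH_0$ is a direct sum of infinitely many tubes of finite rank, almost all of rank one.
\item[(C4)] Every non-zero bundle has a non-zero morphism to some simple object of each tube.
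\end{enumerate}
By (C1), $\Ext^1(E,\sH_0)=0$ for every bundle $E$. So each object is the direct sum of a bundle and a torsion object, and $\Hom(E,-)$ is exact on $\sH_0$. If $E\neq0$ and $U$ is indecomposable of length $\ell$ in a tube of rank $p$, we get
\begin{equation}\label{eq:growth}
 \dim\Hom(E,U)\geq\lfloor\ell/p\rfloor,\qquad \dim\Ext^1(U,E)\geq\lfloor\ell/p\rfloor .
\end{equation}

Call such a $U$ \emph{long} if $\ell\geq p$. Only finitely many indecomposable torsion objects are not long. If $U=U_\ell$ is long and $U_j$ denotes the indecomposable of length $j$ with the same socle, then there is an exact sequence $0\to U_\ell\to U_{\ell+p}\oplus U_{\ell-p}\to U_\ell\to0$. Hence a wide subcategory with a long object contains indecomposables of unbounded length from the same tube.

\begin{lemma}\label{lem:kill}
Let $\sW$ be wide and contain a long object of a tube $\cT$. For every bundle $E$ and every $\xi\in\Ext^1(E,K)$, there is a morphism $u\colon E\to U$ with $U\in\sW\cap\cT$ such that $\xi$ restricts to zero on $\ker u$.
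\end{lemma}

\begin{proof}
The classes $u^*\xi'$, with $u$ as above and $\xi'\in\Ext^1(U,K)$, form a subspace of $\Ext^1(E,K)$. It suffices to show that this is the whole space. By (C1), its annihilator consists of those $g\colon\tau^{-1}K\to E$ with $ug=0$ for all $u$.

Suppose that $F=\im g$ is non-zero. By (C4), there is $F'\subset F$ with $F/F'$ simple in $\cT$. Let $U_0$ be the largest summand of $E/F'$ lying in $\cT$. The projection $E\to U_0$ is non-zero on $F$. Now $U_0$ is a quotient of a subobject $U'$ of some $U\in\sW\cap\cT$, and $E\to U_0$ lifts to $U'$. This gives $u\colon E\to U$ with $ug\neq0$.
\end{proof}

Over an algebraically closed field, the next result, apart from the existence of $L$, is contained in \cite[Theorems~D and~E]{El}, where overlapping work of Cheng on weighted projective lines is also discussed. We give a proof for all fields.

\begin{proposition}\label{prop:dichotomy}
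Let $\sW\subseteq\coh\IX$ be wide and not contained in $\sH_0$.
\begin{enumerate}
\item[(i)] If $\sW$ has a long object, then it is right admissible and is not a length category.
\item[(ii)] Otherwise $\sW$ is a length category, and there is $L\in\sH$ such that every object of $\sW$ embeds into a power of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:growth}, every non-zero bundle has a non-zero morphism to a long object, and this morphism is not injective. So $\sW$ has no simple object of positive rank and is not a length category.

For $M\in\sH$, let $M^\circ\subseteq M$ be the sum of the images of all morphisms from bundles in $\sW$. As $M$ is noetherian, $M^\circ$ is the image of one such morphism. Let $\cS$ be the set of simple objects $S$ of $\sH$ with $S^\circ=0$. By (C4), it omits a simple object from every tube.

\emph{Claim. If $S\notin\cS$ is simple and $\sW$ has a long object in a tube $\cT\not\ni S$, then $\Hom(M/M^\circ,S)=0$ for all $M$.}

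Let $q\colon M\to S$ be non-zero, and choose a non-zero $E\to S$ with $E\in\sW$ a bundle. The obstruction to lifting it to $M$ lies in $\Ext^1(E,\ker q)$. By Lemma~\ref{lem:kill}, it vanishes on some $E'\subseteq E$ with $E'\in\sW$ and $E/E'\in\cT$. The morphism $E'\to S$ is still non-zero, and it lifts to $M$. So $q(M^\circ)\neq0$, which proves the claim.

Fix a tube $\cT$ with a long object of $\sW$, and a simple object $S$ in a different tube of rank one. Take an epimorphism $E\to S$ from a bundle in $\sW$, with kernel $M$. By the claim and (C4), $M/M^\circ$ is torsion and has no summand in the tube of $S$. Hence $S$ is a summand of $E/M^\circ\in\sW$. So $\sW$ has long objects in two tubes, and the claim applies to all simple $S\notin\cS$.

Put $\sH'=\{M\mid\Hom(M,\cS)=0=\Ext^1(M,\cS)\}$. This wide subcategory contains the bundles of $\sW$. If $M\in\sH'$, then $M/M^\circ$ has no simple quotient, so $M$ is a quotient of a bundle in $\sW$. The same applies to the kernel of this quotient map. Therefore $\sH'\subseteq\sW$.

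The extension closure $\sF$ of $\cS$ has no long object, so Lemma~\ref{lem:length}(ii) and (iii) apply to $\sF$ and to $\sW\cap\sF$. We obtain $\sT=\sD(\sH')*\sD(\sF)$, and hence $\sD(\sW)=\sD(\sH')*\sD(\sW\cap\sF)$. Given $t\in\sT$, choose morphisms $t\to t'\to t''$ with cocones in $\sD(\sH')$ and $\sD(\sW\cap\sF)$, such that $t'\in\sD(\sF)$ and $t''\in\sD(\sF)\cap\sD(\sW\cap\sF)^\perp$. Then $t''\in\sD(\sW)^\perp$, and $t\to t''$ has cocone in $\sD(\sW)$.

(ii) The category $\sW\cap\sH_0$ has finitely many indecomposables $U$. If $U^r$ is a quotient of $M$, then $r\leq\dim\Hom(M,U)$. So the quotients of $M$ that lie in $\sW\cap\sH_0$ have bounded length. Along a descending chain in $\sW$ the rank becomes constant, and therefore the chain stops. Thus $\sW$ is a length category.

It remains to embed the bundles $C\in\sW$ into powers of one object. Choose a bundle $E$ that is simple in $\sW$. For any subobject $F\subseteq C$ in $\sH$, the sum of the images of all morphisms $E\to F$ is a $\sW$-subobject of $C$, and so is isomorphic to a power of $E$. Hence
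\begin{equation}\label{eq:bound}
 \dim\Hom(E,F)\leq\rk F\cdot\dim\End(E).
\end{equation}

Let $S$ be simple in a tube of rank one. By \eqref{eq:growth}, each non-zero bundle $F$ has a non-split extension $0\to F\to F^+\to S\to0$. Then $F^+$ is a bundle of the same rank, and the Euler form satisfies $\chi(E,F^+)>\chi(E,F)$. Iterating, we find a bundle $F$ of minimal positive rank that violates \eqref{eq:bound}. A non-zero morphism from $F$ to a bundle is injective. So $\Hom(F,C)=0$, that is, $\Ext^1(C,\tau F)=0$, for all bundles $C\in\sW$.

Put $L=(\tau F)^+$. Every morphism $C\to S$ then lifts to $L$. Let $K$ be the kernel of the universal morphism $C\to L^r$. As $C/K$ is a bundle, every morphism $K\to S$ extends to $C$. The extension factors through $L$, so it vanishes on $K$. By (C4), $K=0$.
\end{proof}

\section{The cycle criterion and Theorem~\ref{thm:B}}

\noindent
For a preaisle $\sX$, put $\sX(n)=\{M\in\sH\mid\Sigma^nM\in\sX\}$. These subcategories increase with $n$ and determine $\sX$. We call $n$ \emph{critical for $\sX$} if $\sX(n)\subseteq\sH_0$ and $\sX(n+1)\not\subseteq\sH_0$. There is at most one critical degree, and there is none if $\sH=\modu\Lambda$.

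\begin{definition}
For classes $\cA,\cB$ of objects of $\sH$, let $\sW(\cA,\cB)$ be the smallest wide subcategory $\sV$ that contains $\cB$ and contains the image of every morphism from an object of $\cA$ to an object of $\sV$. It exists because both conditions pass to intersections. Put
\[
 \sW_n=\sW\Bigl(\,\bigcup_{i\in I}\sX_i(n+1),\ \bigcup_{i\in I}\sX_i(n)\Bigr).
\]
The degree $n$ is \emph{relevant} if $\sW_n$ is a length category and $n$ is not critical for $\sX^I$. For such $n$, let $Q_n$ be the Ext-quiver of $\sW_n$.
\end{definition}

For $\sH=\modu\Lambda$ every degree is relevant. In general, Proposition~\ref{prop:join} shows that $\sX^I(n)\subseteq\sH_0$ if and only if $\sX_i(n)\subseteq\sH_0$ for all $i$. So the critical degree can be read off from the given aisles. Here is the full statement of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:criterion}
In Setup~\ref{setup:H}, the quiver $Q_n$ is finite for every relevant $n$, and the following are equivalent:
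\begin{enumerate}
\item[(a)] $(\sX^I,\sY^I)$ is a t-structure;
\item[(b)] the refined algorithm terminates for every object of $\sT$;
\item[(c)] for every relevant $n$, the quiver $Q_n$ has no oriented cycle.
\end{enumerate}
If $\sT$ is piecewise hereditary, then only finitely many different $\sW_n$ occur.
\end{theorem}

The proof has two parts. We first show that $\sW_n=\wide\sX^I(n)$, and then that these wide closures decide whether a preaisle is an aisle.

\subsection{Two technical lemmas}

The first lemma is essentially in \cite{SvR}.

\begin{lemma}\label{lem:preaisle}
Let $\sX$ be a preaisle and $\sW=\wide\sX(n)$. Let $f\colon A\to B$ be a morphism in $\sH$ with $A\in\sX(n+1)$.
\begin{enumerate}
\item[(i)] If $B\in\sX(n)$, then $\ker f\in\sX(n+1)$ and $\coker f\in\sX(n)$.
\item[(ii)] $\sX(n)$ is closed under extensions, cokernels and images.
\item[(iii)] $\sW$ consists of the objects of $\sX(n+1)$ that embed into an object of $\sX(n)$.
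\item[(iv)] If $B\in\sW$, then $\ker f\in\sX(n+1)$ and $\im f\in\sW$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the cone of $\Sigma^nf$ lies in $\sX$. Part (ii) follows, since an image is the cokernel of a kernel.

Let $\sW'$ be the class described in (iii). By (i), its objects are kernels of morphisms in $\sX(n)$, so $\sX(n)\subseteq\sW'\subseteq\sW$. Suppose that $B\in\sW'$ embeds into $C\in\sX(n)$. By (i) and (ii), the kernel, image and cokernel of $f$ lie in $\sX(n+1)$. Moreover, $\im f\subseteq C$ and $\coker f\subseteq C/\im f\in\sX(n)$. So (iv) holds for $\sW'$, and $\sW'$ is closed under kernels and cokernels.

Finally, let $B'\subseteq C'$ and $B''\subseteq C''$. Since $\Ext^1(C'',C')\to\Ext^1(B'',C')$ is surjective, an extension of $B''$ by $B'$ embeds into an extension of $C''$ by $C'$. Thus $\sW'$ is wide and equals $\sW$.
\end{proof}

For a wide subcategory $\sV$, let $\sC(\sV)$ consist of those $A\in\sH$ such that every morphism from $A$ to an object of $\sV$ has image in $\sV$. Then $\sW(\cA,\cB)$ is the smallest wide $\sV$ with $\cB\subseteq\sV$ and $\cA\subseteq\sC(\sV)$.

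\begin{lemma}\label{lem:compatible}
The class $\sC(\sV)$ contains $\sV$. It is closed under quotients, under extensions, and under kernels of morphisms to objects of $\sV$.
\end{lemma}

\begin{proof}
Only extensions and kernels need an argument. Suppose that $A'$ and $A/A'$ lie in $\sC(\sV)$, and let $f\colon A\to B$ with $B\in\sV$. Then $f(A')\in\sV$, and the image of $A/A'\to B/f(A')$ lies in $\sV$. Hence $\im f\in\sV$.

Now let $A\in\sC(\sV)$, and let $K$ be the kernel of a morphism from $A$ to $\sV$, so that $A/K\in\sV$. Let $g\colon K\to B$ with $B\in\sV$. Pushing out along $g$ gives $\tilde g\colon A\to\tilde B$, where $\tilde B\in\sV$ is an extension of $A/K$ by $B$. Then $\im g$ is the kernel of $\im\tilde g\to A/K$, so it lies in $\sV$.
\end{proof}

\subsection{The wide subcategories of an extension closure}

\begin{proposition}\label{prop:join}
Let $(\cG_n)_{n\in\IZ}$ be an increasing family of classes of objects of $\sH$, and let $\sX$ be the smallest preaisle containing all $\Sigma^n\cG_n$. Then
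\[ \wide\sX(n)=\sW(\cG_{n+1},\cG_n). \]
In particular, $\sX(n)\subseteq\sH_0$ if and only if $\cG_n\subseteq\sH_0$, and $\wide\sX^I(n)=\sW_n$.
\end{proposition}

\begin{proof}
Put $\sV_n=\sW(\cG_{n+1},\cG_n)$. Lemma~\ref{lem:preaisle}(iv) gives $\sV_n\subseteq\wide\sX(n)$. From $\cG_{n-1}\subseteq\cG_n\subseteq\sV_n\subseteq\sC(\sV_n)$ we get $\sV_{n-1}\subseteq\sV_n$. Consider
\[
 \sX'=\{t\in\sT\mid H_n(t)\in\sV_n\cap\sC(\sV_{n-1})\text{ for all }n\}.
\]
This contains all $\Sigma^n\cG_n$ and is closed under $\Sigma$ and summands. A triangle $t'\to t\to t''\to\Sigma t'$ with $t',t''\in\sX'$ gives exact sequences
\[
 H_{n+1}(t'')\xrightarrow{\ a\ }H_n(t')\longrightarrow H_n(t)\longrightarrow H_n(t'')\xrightarrow{\ b\ }H_{n-1}(t').
\]
The image of $a$ lies in $\sV_n$, and $b$ is a morphism in $\sV_n$. So $\coker a$ and $\ker b$ lie in $\sV_n$. By Lemma~\ref{lem:compatible}, they also lie in $\sC(\sV_{n-1})$, and their extension $H_n(t)$ lies in both classes. Hence $\sX'$ is a preaisle. It contains $\sX$, which gives $\sX(n)\subseteq\sV_n$. The assertion about $\sH_0$ follows from $\sC(\sH_0)=\sH$.
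\end{proof}

\subsection{Recognising aisles}

For $\sH=\modu\Lambda$, the next proposition can also be derived from \cite[Theorem~1.2]{SvR}.

\begin{proposition}\label{prop:aisle}
For a preaisle $\sX$, the following are equivalent:
\begin{enumerate}
\item $\sX$ is an aisle;
\item whenever $n$ is not critical for $\sX$ and $\wide\sX(n)$ is a length category, its Ext-quiver is finite and acyclic;
\item for each $n$, there is a right admissible wide $\sV_n$ with $\sX(n)\subseteq\sV_n\subseteq\sX(n+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a shift, we may consider $n=0$. Put $\sW=\wide\sX(0)$.

$(1)\Rightarrow(2)$. Let $0$ be non-critical and $\sW$ a length category. There are two cases.

\emph{Case 1: $\sH=\modu\Lambda$, or $\sW\not\subseteq\sH_0$.} All objects of $\sW$ embed into powers of some $L\in\sH$: take an injective cogenerator, or use Proposition~\ref{prop:dichotomy}. We have $L_\sX=G\oplus\Sigma^{-1}G'$ with $G\in\sX(0)$ and $G'\in\sH$. For $C\in\sX(0)$, an embedding $C\to L^r$ factors through $(L_\sX)^r$, and hence through $G^r$. By Lemma~\ref{lem:preaisle}(iii), every object of $\sW$ embeds into a power of $G$. Now apply Lemma~\ref{lem:length}(ii).

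\emph{Case 2: $\sH=\coh\IX$ and $\sX(1)\subseteq\sH_0$.} Let $L$ be a non-zero bundle. Since $\Hom(\sX(1),L)=0$, the object $G=(\Sigma L)_\sX$ lies in $\sX(0)\subseteq\sH_0$. For $U\in\sX(0)$ we have $\Ext^1(U,L)\cong\Hom(U,G)$. An indecomposable $U$ has a simple top, so $\dim\Hom(U,G)$ is bounded in terms of the composition factors of $G$. By \eqref{eq:growth}, the indecomposables of $\sX(0)$ have bounded length. By Lemma~\ref{lem:preaisle}(iii), so do those of $\sW$. Thus $\sW$ has no long object, and Lemma~\ref{lem:length}(ii) applies.

$(2)\Rightarrow(3)$. By Lemma~\ref{lem:length} and Proposition~\ref{prop:dichotomy}, we can take $\sV_0=\sW$ unless $0$ is critical and $\sW$ has a long object. In that case put
\[
 \sV_0=\{B\in\sX(1)\mid\ker f\in\sX(1)\text{ for all }f\colon A\to B\text{ with }A\in\sX(1)\}.
\]
For any subcategory of an abelian category that is closed under images, cokernels and extensions, this construction of Ingalls and Thomas gives a wide subcategory \cite[Proposition~2.2]{Sa}. It contains $\sW$ by Lemma~\ref{lem:preaisle}. As $0$ is critical, there is a non-zero bundle $B\in\sX(1)$. By Proposition~\ref{prop:dichotomy}(i), it suffices to show that $B\in\sV_0$.

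Let $f\colon A\to B$ with $A\in\sX(1)$. Lemma~\ref{lem:kill} gives $u\colon\im f\to U$ with $U\in\sW$ such that $0\to\ker f\to A\to\im f\to0$ splits over $\ker u$. So the composite $A\to U$ has kernel $\ker f\oplus\ker u$. This lies in $\sX(1)$ by Lemma~\ref{lem:preaisle}(iv), as required.

$(3)\Rightarrow(1)$. Let $t\in\sT$, and let $v\to t$ be its truncation for the aisle $\sD(\sV_0)$. Every morphism $C\to t$ with $C\in\sX(0)$ factors through the summand $H_0(v)\oplus\Sigma H_1(v)$ of $v$, and $\Sigma H_1(v)\in\sX$. A morphism $C\to H_0(v)$ has kernel in $\sV_0\subseteq\sX(1)$, so its image lies in $\sX(0)$ by Lemma~\ref{lem:preaisle}(i). Since $H_0(v)$ is noetherian, there is a largest such image $B$. Then all morphisms from $\sX(0)$ to $t$ factor through $B\oplus\Sigma H_1(v)\to t$, whose source lies in $\sX$.

Only finitely many $n$ satisfy $\Hom(\Sigma^n\sH,t)\neq0$. The sum of the corresponding morphisms over these $n$ is a right $\sX$-approximation of $t$.
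\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

\begin{proof}
Let $n$ be relevant. Each $\wide\sX_i(n)\subseteq\sW_n$ is a length category, and we claim that it has finitely many simple objects. If $n$ is not critical for $\sX_i$, this is Proposition~\ref{prop:aisle}. If $n$ is critical for $\sX_i$, then $\sW_n\not\subseteq\sH_0$, because $n$ is not critical for $\sX^I$. By Proposition~\ref{prop:dichotomy}, $\sW_n$ has no long object. So $\wide\sX_i(n)\subseteq\sW_n\cap\sH_0$ has finitely many indecomposables, and the claim follows.

The objects of all $\sX_i(n)$ therefore involve only finitely many composition factors in $\sW_n$. Let $\sV$ be the Serre subcategory of $\sW_n$ generated by these factors. It contains all $\sX_i(n)$, and $\sC(\sW_n)\subseteq\sC(\sV)$. By minimality, $\sV=\sW_n$. Hence $Q_n$ is finite.

Now (a)$\Leftrightarrow$(c) follows from Propositions~\ref{prop:join} and~\ref{prop:aisle}, and (a)$\Leftrightarrow$(b) is Theorem~\ref{thm:A}.

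Finally, let $\sT$ be piecewise hereditary. Then $K_0(\sT)$ is free of finite rank, and non-zero objects of $\sH$ have non-zero classes. For right admissible $\sV\subsetneq\sV'$, the group
\[ K_0(\sD(\sV'))=K_0(\sD(\sV))\oplus K_0(\sD(\sV')\cap\sD(\sV)^\perp) \]
is a summand of $K_0(\sT)$, and its second summand is non-zero. So chains of right admissible wide subcategories are finite. By Proposition~\ref{prop:aisle}(3), each $\sX_i(n)$ is constant for $n\gg0$ and for $n\ll0$. The same then holds for $\sW_n$.
\end{proof}

\begin{example}
In \cite[Example~5.2]{BPP}, $\IX$ has weight type $(2,2)$, and $S_0,S_1$ are the simple objects of a tube of rank two. The two aisles vanish in negative degrees and satisfy $\sX_i(0)=\add S_i$, $\sX_i(1)=\sH_0$ and $\sX_i(2)=\sH$. The critical degree is $1$, and $Q_0$ is the cycle $S_0\rightleftarrows S_1$. So averaging fails. If the $\sX_i(1)$ are enlarged to $\sH$, then $0$ becomes critical and averaging is possible.
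\end{example}

\section{Checking the criterion}\label{sec:checking}

\subsection{Finitely generated aisles}

Call an aisle \emph{finitely generated} if it is the smallest preaisle containing finitely many objects and all shifts of finitely many further objects. Aisles generated by silting objects are of this kind. So are all stable aisles if $\sT$ has a tilting object, since its truncation is a generator.

If all $\sX_i$ are finitely generated, then $\sX^I$ is generated as in Proposition~\ref{prop:join} by subsets $\cG_n$ of one finite set. Thus $\sW_n=\sW(\cG_{n+1},\cG_n)$, and only finitely many pairs $(\cG_{n+1},\cG_n)$ occur.

\begin{splitting}
Start with the lists $\cA=\cG_{n+1}$ and $\cB=\cG_n$. Apply the following moves in any order, always deleting zero entries. In each move, $f$ is non-zero.
\begin{enumerate}
\item[(M1)] Given $f\colon A\to B$ with $A\in\cA$ and $B\in\cB$, replace $A$ by $\ker f$, and $B$ by $\im f$ and $\coker f$.
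\item[(M2)] Given $f\colon B\to B'$ between two different entries of $\cB$, replace these by $\ker f$, $\im f$ and $\coker f$.
\item[(M3)] Given a non-invertible $f\colon B\to B$ with $B\in\cB$, replace $B$ by $\ker f$ and $\im f$.
\end{enumerate}
Stop when no move applies. On a curve, \emph{abort} as soon as some entry of $\cA$ or $\cB$ is not torsion and the wide closure of the torsion entries of $\cB$ has a long object.
\end{splitting}

To test for a long object, run the algorithm on the torsion entries of $\cB$ alone and look for an oriented cycle in the resulting Ext-quiver. This is valid by Lemma~\ref{lem:length}(ii), and because uniserial objects of unbounded length give paths of unbounded length.

\begin{proposition}\label{prop:splitting}
The splitting algorithm ends after finitely many moves. If it aborts, then $n$ is not relevant. Otherwise $\sW_n$ is a length category whose simple objects are the final entries of $\cB$. For $\sH=\modu\Lambda$, the number of moves is at most twice the total length of the initial entries.
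\end{proposition}

\begin{proof}
Moves (M2) and (M3) preserve $\wide\cB$. Move (M1) preserves $\sW(\cA,\cB)$ by Lemma~\ref{lem:compatible}. So $\sW(\cA,\cB)=\sW_n$ throughout.

If no move applies, then $\cB$ consists of pairwise Hom-orthogonal objects whose endomorphism rings are skew fields. Their extension closure is a wide subcategory with these simple objects \cite[1.2]{Ri}. As $\Hom(\cA,\cB)=0$, it equals $\sW_n$.

If the algorithm aborts, then $\sW_n$ has a long object. If $\sW_n\not\subseteq\sH_0$, it is not a length category. If $\sW_n\subseteq\sH_0$, then $\cA$, and hence $\cG_{n+1}$, has a non-torsion entry, so $n$ is critical.

For finiteness, let $\lambda$ be the rank, or the length if all entries are torsion, and put
\[
 \rho_\lambda=\sum_{A\in\cA}\lambda(A)+\sum_{B\in\cB}\max\{2\lambda(B)-1,0\}.
\]
No move increases $\rho_\lambda$. Moves (M1) and (M2) decrease it if $\lambda(\im f)>0$, and (M3) decreases it if in addition $\lambda(\ker f)>0$. This settles the case where all entries are torsion, and gives the stated bound.

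Suppose that the algorithm runs forever on a curve. The wide closure of the torsion entries of $\cB$ never shrinks. The union $\sV$ of these closures has no long object, so it has finitely many indecomposables. From some point on, $\rho_{\rk}$ is constant. After that, each non-torsion entry involved in a move is replaced, apart from new torsion entries, by a proper subobject with quotient in $\sV$ or by a proper quotient with kernel in $\sV$. So the non-torsion successors of an entry $M$ have the form $M_1/M_2$ with $M_2$ and $M/M_1$ in $\sV$, and the total length of these two objects grows with each such move. This length is bounded: $M_2$ lies in the torsion part of $M$, and $M/M_1$ is bounded as in the proof of Proposition~\ref{prop:dichotomy}(ii). Eventually, then, the moves involve only torsion entries, which contradicts the previous paragraph.
\end{proof}

In particular, averaging of finitely generated aisles is decidable for path algebras of acyclic quivers over a finite field.

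\subsection{The tame types}

Let $\kk$ be algebraically closed, and let $\IX$ be a weighted projective line of domestic or tubular type. A \emph{strip} is the image of the set of indecomposable bundles under an autoequivalence of $\sT$. We recall some facts from \cite{GL} and \cite{LM}.

In domestic type, the strips are the non-regular Auslander--Reiten components, and there is no cycle of non-split extensions between indecomposable bundles. In tubular type, indecomposable sheaves are semistable and $\tau$ preserves slopes. For each rational $q$, some autoequivalence $\Phi$ takes $\sH_0$ to the semistable sheaves of slope $q$. The strip
\[ \cN_\Phi=\{\Phi\Sigma E\mid E\text{ an indecomposable bundle}\} \]
then consists of the indecomposable sheaves of slope $>q$ and the suspensions of those of slope $<q$.

\begin{corollary}\label{cor:tame}
In domestic and tubular type, $\sX^I$ is an aisle if and only if $\sY^I$ meets every strip that is disjoint from all $\sX_i$.
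\end{corollary}

\begin{proof}
Let $\sX^I$ be an aisle. After applying an autoequivalence, a given strip disjoint from all $\sX_i$ is $\cN_{\mathrm{id}}$. Then $\sX^I(1)\subseteq\sH_0$. For a non-zero bundle $L$, the object $(\Sigma L)_{\sX^I}$ lies in $\sH_0$, as in Case~2 above. So $(\Sigma L)_{\sY^I}$ is the suspension of a sheaf of positive rank, and it has a summand in the strip.

Now suppose that $\sX^I$ is not an aisle. After a shift, $0$ is relevant and $Q_0$ has an oriented cycle. Let $\cU$ be a set of uniserial objects of $\sW_0$, of unbounded length, with composition factors on this cycle. We claim that there is an autoequivalence $\Phi$ with $\sW_0\subseteq\Phi(\sH_0)$ and $\sX^I\cap\cN_\Phi=\emptyset$.

If $\sW_0\subseteq\sH_0$, take the identity. Otherwise $\sW_0$ has no long object, so the cycle contains a bundle. As $\Ext^1(E,\sH_0)=0$ for bundles $E$, it consists of bundles. Hence $\IX$ is tubular. By (C1), slopes do not increase along arrows, so the cycle has a single slope $q$. Choose $\Phi$ for this $q$, and let $M\in\sH$ be indecomposable. By \eqref{eq:growth}, $\dim\Hom(U,M)$ is unbounded on $\cU$ if $M$ has slope $>q$, and $\dim\Hom(M,U)$ is unbounded if $M$ has slope $<q$.

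For $M\in\sW_0$, the first dimension is at most the length of $M$ in $\sW_0$. For $M\in\sX^I(1)$, every morphism $M\to U$ has image in $\sW_0$, of $\sW_0$-length at most $\rk M$. Since $U$ is uniserial, the second dimension is bounded too. As $\sX^I(0)\subseteq\sW_0\subseteq\sX^I(1)$, the claim follows.

The objects of $\cU$ embed into objects of $\sX^I(0)$. So $\sX^I$ contains $\Phi(U')$ for some long $U'$. By \eqref{eq:growth}, this object has a non-zero morphism to every object of $\cN_\Phi$. Thus $\sY^I$ also misses $\cN_\Phi$.
\end{proof}

\subsection{A wild example}

The criterion of \cite[Theorem~6.1]{BPP} imposes a condition only on those non-regular components in which every $\sY_i$ has an infinite increasing sequence. In wild type this does not suffice.

\begin{example}\label{ex:wild}
Let $\kk$ be algebraically closed, and take the wild quiver with arrows $1\to2\to3$ and two arrows $1\to3$. Let $E_0$ and $E_1$ be the exceptional modules with dimension vectors $(0,1,0)$ and $(1,0,2)$, and let $\sX_i=\sD(\add E_i)$. The two modules are Hom-orthogonal, and the Euler form gives $\dim\Ext^1(E_0,E_1)=2$ and $\dim\Ext^1(E_1,E_0)=1$. So every $Q_n$ is the cycle $E_0\rightleftarrows E_1$, and $\sX^I$ is not an aisle.

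Since $E_0$ lies on a cycle of non-split extensions, it is regular. Hence $\tau^jE_0$ is sincere for all but finitely many $j\in\IZ$; see \cite{Ker}. It follows that $\sY_0$ meets each non-regular component in a finite set. The criterion of \cite{BPP} therefore holds vacuously.
\end{example}

\section{Global dimension two and Theorem~\ref{thm:C}}

\noindent
Let $\Lambda$ be given by a finite acyclic quiver with relations, and let $\sT=\Db(\modu\Lambda)$. We now use cohomological degrees. For a set $J$ of arrows, let $\Lambda_J$ be obtained from $\Lambda$ by adjoining inverses to the arrows in $J$. Its modules form the full subcategory of $\Lambda$-modules on which these arrows act bijectively.

An arrow $a\colon v\to w$ gives a morphism $P_w\to P_v$ of projective modules; let $C_a$ be its cone. For every complex $t$, there are exact sequences
\begin{equation}\label{eq:les}
 H^{j-1}(t)_v\xrightarrow{a}H^{j-1}(t)_w\to\Hom(\Sigma^{-j}C_a,t)\to H^j(t)_v\xrightarrow{a}H^j(t)_w .
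\end{equation}
Let $\sX_J$ be the smallest preaisle containing $\Sigma\Lambda$ and all $\Sigma^{-1}C_a$ with $a\in J$. Since $\Lambda$ has finite global dimension, $\sD^{\leq-1}\subseteq\sX_J\subseteq\sD^{\leq1}$. So if $\sX_J$ is an aisle, then its t-structure is bounded. By \eqref{eq:les}, a complex $t$ of arbitrary modules satisfies $\Hom(\sX_J,t)=0$ if and only if
\begin{equation}\label{eq:perp}
 H^{<0}(t)=0\text{, and each $a\in J$ is bijective on $H^0(t)$ and injective on $H^1(t)$.}
\end{equation}

\begin{proposition}\label{prop:localisation}
The preaisle $\sX_J$ is an aisle if and only if $\Lambda_J$ is finite-dimensional.
\end{proposition}

\begin{proof}
Let $\sX_J$ be an aisle, and let $\Lambda\to y$ be the truncation morphism into $\sX_J^\perp$. The module $\Lambda_J$ satisfies \eqref{eq:perp}, so $\Lambda\to\Lambda_J$ factors through $y$. This gives a morphism $H^0(y)\to\Lambda_J$ of $\Lambda_J$-modules whose image contains $1$. It is surjective, so $\dim\Lambda_J<\infty$.

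Conversely, let $\dim\Lambda_J<\infty$. Call a morphism \emph{good} if its cocone lies in $\sX_J$. Composites of good morphisms are good. We need a good morphism from each $t\in\sT$ to an object satisfying \eqref{eq:perp}.

\emph{Step 1: For $M\in\modu\Lambda$, the morphism $u\colon M\to\Lambda_J\otimes_\Lambda M$ is good.}
Put $M_0=M$. Given $M_j$, take a right approximation $c\to M_j$ by $\add\{C_a,\Sigma^{-1}C_a\mid a\in J\}$. Its cone lies in $\sD^{\leq0}$; let $M_{j+1}$ be its zeroth cohomology. The morphism $M_j\to M_{j+1}$ is good, and by \eqref{eq:les} it induces zero on the kernel and the cokernel of each $a\in J$. So the colimit $M_\infty$ is a $\Lambda_J$-module. Good morphisms induce bijections on $\Hom(-,N)$ for all $\Lambda_J$-modules $N$. Therefore $M\to M_\infty$ can be identified with $u$.

In particular, $M_\infty$ is finite-dimensional. For large $j$, the morphism $M_j\to M_\infty$ thus has a section $s$, and after increasing $j$ the good morphism $M\to M_j$ equals $su$. By Lemma~\ref{lem:ghost}(ii), $u$ is good.

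\emph{Step 2: Arbitrary objects.}
If some $a\in J$ is not injective on $H^1(t)$, then \eqref{eq:les} gives a morphism $\Sigma^{-1}C_a\to t$ that is non-zero on $H^1$. The morphism from $t$ to its cone is good and lowers $\dim H^1$. Repeating this, and then truncating, we may assume that $H^{<0}(t)=0$ and that all $a\in J$ are injective on $H^1(t)$. Take the triangle $\Sigma^{-1}t'\to H^0(t)\to t\to t'$ with $t'\in\sD^{\geq1}$, and let $y$ be the cone of
\[ \Sigma^{-1}t'\longrightarrow H^0(t)\xrightarrow{\ u\ }\Lambda_J\otimes_\Lambda H^0(t). \]
Then $y$ satisfies \eqref{eq:perp}. By Step~1 and the octahedral axiom, there is a good morphism $t\to y$.
\end{proof}

The construction below follows the idea of \cite{NRS}. We subdivide the arrows to be inverted, so that they fall into two sets which each give a finite-dimensional localisation.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Add generators for inverses and for initial segments of relators. This presents $\kk G$ by generators $z_1,\dots,z_m$ and finitely many relations $\sum_{i,j=0}^mc_{ij}z_iz_j=0$, where $z_0=1$. Take the quiver
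\[
 1\xrightarrow{\ a_0\ }1'\xrightarrow{\ a_1\ }2\xrightarrow{\ b_0\ }2'\xrightarrow{\ b_1\ }3
\]
with additional arrows $x_j\colon1\to2$ and $y_j\colon2\to3$ for $1\leq j\leq m$. Write $x_0=a_1a_0$ and $y_0=b_1b_0$. Define $\Lambda$ by the relations $y_jx_0=y_0x_j$, together with $\sum c_{ij}y_ix_j=0$ for each relation of $\kk G$. All relations start at the source $1$. So modules vanishing at $1$ have projective dimension at most one. These include the radical of $\Lambda$, and hence $\Lambda$ has global dimension at most two.

Put $J_i=\{a_i,b_i\}$ for $i=0,1$, and $J=J_0\cup J_1$. Contracting $J_i$ leaves an acyclic quiver, so $\Lambda_{J_i}$ is finite-dimensional. By Proposition~\ref{prop:localisation}, $\sX_{J_0}$ and $\sX_{J_1}$ are aisles of bounded t-structures. Their extension closure is $\sX_J$.

Inverting $J$ identifies all five vertices, and the first set of relations then identifies $x_j$ with $y_j$. So $\Lambda_J$ is the algebra of $5\times5$ matrices over $\kk G$. By Proposition~\ref{prop:localisation}, $\sX_J$ is an aisle if and only if $G$ is finite. Finiteness of finitely presented groups is undecidable by the Adian--Rabin theorem \cite{Ra}.
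\end{proof}

\end{document}
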